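\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Res}{\mathcal{J}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Characterization of nonlinear smoothing effects]{Smoothing effects for generalized porous medium equations.\\ A characterization and optimal bounds}
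\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sub-Markovian generators $A$ for which integrable solutions of
$$
\partial_tu+A[u^m]=0,\qquad m>1,
$$
become bounded. For every such generator, symmetric or not, we compute the best $L^q$--$L^\infty$ estimate up to a factor that depends only on $m$ and $q$. The answer is expressed through a single function built from the resolvent of $A$.

For L\'evy operators without absorption, smoothing holds if and only if the Green function of $I+A$ is not a singular measure. This answers a question of Bonforte and Endal. If $A$ is symmetric, the same criterion is valid for every nondecreasing, locally Lipschitz nonlinearity $\varphi$ with $\int^\infty\mathrm{d}r/\varphi(r)<\infty$, and this growth condition cannot be weakened.

Finally, we exhibit two L\'evy operators with arbitrarily close quadratic forms, of which only one regularizes. Hence no inequality of Sobolev or Nash type characterizes the nonlinear smoothing effect.
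\end{abstract}

\maketitle

\section{Introduction and main results}

We study nonnegative solutions of
\begin{equation}\label{GPME}\tag{GPME}
\begin{cases}
\partial_tu+A[\varphi(u)]=0\qquad&\text{in $X\times(0,\infty)$,}\\
u(\cdot,0)=u_0&\text{on $X$,}
\end{cases}
\end{equation}
where $-A$ generates a sub-Markovian contraction semigroup in $L^1(X)$. The model nonlinearity is $\varphi(r)=r^m$ with $m>1$. The model operators are the symmetric L\'evy operators on $X=\R^N$,
\begin{equation}\label{eq:Levy}
A[f](x)=cf(x)-\sum_{i,j=1}^Na_{ij}\partial^2_{x_ix_j}f(x)-P.V.\int\big(f(x+z)-f(x)\big)\dd\mu(z),
\end{equation}
with $c\geq0$, $[a_{ij}]\geq0$, and $\mu$ a symmetric L\'evy measure.

The $L^1$--$L^\infty$-smoothing effect goes back to B\'enilan \cite{Ben78} and V\'eron \cite{Ver79} for the Laplacian. For that operator, B\'enilan and Berger \cite{BeBe85} characterized the nonlinearities which produce it. The fractional Laplacian is treated in \cite{DPQRV12}, and decay estimates for more general kernels can be found in \cite{BrDP}.

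Our starting point is the work of Bonforte and Endal \cite{BoEn23}, who asked which operators yield bounded solutions. They extended the Green function method of Bonforte and V\'azquez \cite{BoVa15} and obtained, for $N\geq3$, several sufficient conditions. Power bounds on the Green function of $A$ give the classical estimates, and integrability of that function gives an absolute bound. If the Green function of $I+A$ belongs to $L^p$ for some $p>1$, or if $A=I-J\ast$ with $J\in L^p$ for some $p>1$, they proved
\begin{equation}\label{eq:BE}
\|u(t)\|_\infty\lesssim t^{-1/(m-1)}+\|u_0\|_1,
\end{equation}
see \cite[Theorems 3.5 and 5.1]{BoEn23}. They also showed that $\log(I+(-\Delta)^{\alpha/2})$ meets none of their conditions. The method has been applied on manifolds \cite{BBGM24,CGM26} and on graphs \cite{BSV26}, and an energy approach on graphs is developed in \cite{BHSW26}. These works give sufficient conditions, with rates that are shown to be optimal in particular geometries. We are not aware of an earlier characterization of the admissible operators. We address three questions.
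$$
\textit{What is the best estimate that a given operator satisfies?}
$$
Let $\T(v)$ be the least $\tau$ for which $(I+\tau A)^{-1}$ halves the height of every function of height $1$ and mass at most $v$. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:intro}
\sup_{\|u_0\|_1\leq M}\|u(t)\|_\infty\eqsim\sup_{v>0}\min\bigg\{\frac Mv,\Big(\frac{\T(v)}{t}\Big)^{\frac1{m-1}}\bigg\}\qquad\text{for all $t,M>0$,}
\end{equation}
with constants depending on $m$ alone. No further assumption on $A$ is made, and both sides may be infinite. In particular, smoothing holds exactly when $\T$ is finite somewhere.

For a L\'evy operator with $c=0$, this means that the Green function of $I+A$ has a nonzero absolutely continuous part (Theorem \ref{thm:Levy}). Whenever that is the case, the term $\|u_0\|_1$ in \eqref{eq:BE} can be replaced by the decay rate of the classical porous medium equation. Section \ref{sec:examples} gives the exact rates for a large class of operators, including the logarithmic ones mentioned above.
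$$
\textit{How much does the answer depend on the nonlinearity?}
$$
The Green function method relies on the time-monotonicity of B\'enilan and Crandall \cite{BeCr81}, which needs structural conditions on $\varphi$, see \cite{CrPi82}. We give a second argument which does not use it. For symmetric $A$, it shows that the same operators regularize for all $\varphi$ with $\int^\infty\mathrm{d}r/\varphi(r)<\infty$ (Theorem \ref{thm:char}). Neither convexity nor strict monotonicity of $\varphi$ is required. The integral condition is necessary for $0$-order operators.
$$
\textit{Is nonlinear smoothing equivalent to a functional inequality?}
$$
It is suggested in \cite[Section 6]{BoEn23} that it should be, with an inequality weaker than that of Sobolev. Theorem \ref{thm:forms} shows that no property shared by comparable quadratic forms can play this role, even among the operators $I-J\ast$. It was known that, in weighted spaces, a Poincar\'e inequality does not give boundedness \cite{GMP13}.

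The upper bound in \eqref{eq:intro} comes from the resolvent argument of \cite{BoEn23}, with the resolvent parameter left free. The lower bound comes from the same identity, integrated in time. For general $\varphi$ we study maximal functions in time. We control them by energies, in the spirit of Stein's maximal theorem \cite{Ste70}, with the help of Picone's inequality. Nonsingularity is the classical ``spread out'' condition of random walk theory \cite{Rev84}, which also governs the coupling of L\'evy processes \cite{ScWa11}. The splitting of measures in Section \ref{sec:ProofLevy} is borrowed from that theory.

\subsubsection*{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(X)$, $|E|$ for the measure of $E$, and $\D$ for the nonnegative functions in $L^1\cap L^\infty$. The symbols $\lesssim$ and $\eqsim$ denote one- and two-sided bounds up to positive constants. We set $\theta_\alpha:=(\alpha+N(m-1))^{-1}$ and $\hat f(\xi):=\int\e^{-\mathrm{i}x\cdot\xi}f(x)\dd x$.

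\section{Assumptions and mild solutions}

Throughout, $X$ is a Polish space with a $\sigma$-finite Borel measure $\mathrm{d}x$. The following two assumptions are always in force:
\begin{align}
&\text{$A$ is linear and densely defined in $L^1(X)$. For all $\tau>0$,}\notag\\
&\text{$R_\tau:=(I+\tau A)^{-1}$ is a contraction of $L^1(X)$, and}\tag{$\mathrm{H}_A$}\label{HA}\\
&\text{$0\leq R_\tau f\leq1$ whenever $f\in L^1(X)$ and $0\leq f\leq1$.}\notag\\[1mm]
&\text{$\varphi:[0,\infty)\to[0,\infty)$ is nondecreasing, locally Lipschitz, $\varphi(0)=0$.}\tag{$\mathrm{H}_\varphi$}\label{Hphi}
\end{align}
We extend $R_\tau$ to nonnegative measurable functions by monotone convergence, so that $R_\tau1\leq1$. We call $A$ \emph{symmetric} if $\int gR_\tau f=\int fR_\tau g$ for all $f,g\in\D$ and $\tau>0$. At different places we also assume one of:
\begin{align}
&\varphi(r)=r^m\text{ for some $m>1$.}\tag{$\mathrm{H}_m$}\label{Hm}\\
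&\int_{r_0}^\infty\frac{\mathrm{d}r}{\varphi(r)}<\infty\text{ for some $r_0>0$.}\tag{O}\label{O}
\end{align}

By a \emph{L\'evy operator} we mean an operator in $L^1(\R^N)$, $N\geq1$, with $\e^{-tA}f=\e^{-ct}\HH_t\ast f$. Here $c\geq0$ and $(\HH_t)$ is a weakly continuous convolution semigroup of probability measures. These operators satisfy \eqref{HA}, and the symmetric ones are those in \eqref{eq:Levy}. We have $R_\tau f=\G_\tau\ast f$ with
\begin{equation}\label{eq:Green}
\G_\tau:=\frac1\tau\int_0^\infty\e^{-t/\tau-ct}\,\HH_t\dd t .
\end{equation}
The measure $\G_1$ is the Green function of $I+A$.

We use the following classical facts \cite{BrSt73,CrLi71,CrPi82}.

\begin{proposition}[Existence and a priori results]\label{prop:known}
For $\lambda>0$ and $f\in\D$ there is a unique $g=:\Res_\lambda f\in\D$ such that $\varphi(g)\in D(A)$ and $g+\lambda A[\varphi(g)]=f$. The map $\Res_\lambda$ is an order preserving $L^1$-contraction, and it does not increase any $L^q$-norm, $1\leq q\leq\infty$. For $u_0\in\D$, the limit
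$$
u(t):=\lim_{\lambda\to0^+}\Res_\lambda^{\lceil t/\lambda\rceil}u_0
$$
exists in $L^1$, locally uniformly in $t\geq0$. It defines a continuous semigroup with the same three properties, which extends by continuity to all $0\leq u_0\in L^1$.
\end{proposition}

``Solution'' will always mean this mild solution. It is also the solution constructed in \cite[Appendix E]{BoEn23}. The solutions with data $\min\{u_0,n\}$ increase to $u$, so it is enough to prove upper bounds for $u_0\in\D$.

\begin{lemma}\label{lem:basic}
Let $u_0\in\D$.
\begin{enumerate}[{\rm (a)}]
\item \textup{(Dual formulation)} For all $\tau>0$, we have $R_\tau u\in C^1([0,\infty);L^1)$ and
\begin{equation}\label{eq:dual}
\tau\,\partial_tR_\tau u+\varphi(u)=R_\tau\varphi(u).
\end{equation}
\item \textup{(Time-monotonicity \cite{BeCr81})} Under \eqref{Hm}, $t\mapsto t^{1/(m-1)}u(t)$ is nondecreasing.
\item \textup{(Approximation)} The bounded operators $A_\veps:=\veps^{-1}(I-R_\veps)$ satisfy \eqref{HA}, with
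\begin{equation}\label{eq:Yosida}
(I+\tau A_\veps)^{-1}=\frac{\veps}{\tau+\veps}I+\frac{\tau}{\tau+\veps}R_{\tau+\veps}.
\end{equation}
The corresponding solutions satisfy $u^\veps(t)\to u(t)$ in $L^1$ as $\veps\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u_k:=\Res_\lambda^ku_0$. Since $\tau R_\tau A=I-R_\tau$ on $D(A)$, we have $\tau R_\tau(u_k-u_{k-1})=-\lambda(I-R_\tau)\varphi(u_k)$. Sum in $k$ and let $\lambda\to0^+$, using that $\varphi$ is Lipschitz on $[0,\|u_0\|_\infty]$. This gives the integrated form of \eqref{eq:dual}, and $\varphi(u)$ is continuous in $L^1$.

(b) We have $\Res_\lambda(\kappa f)=\kappa\Res_{\kappa^{m-1}\lambda}f$, so $\kappa u(\kappa^{m-1}t)$ is the solution with datum $\kappa u_0$. For $\kappa\geq1$ it lies above $u(t)$.

(c) Formula \eqref{eq:Yosida} follows from $I+\tau A_\veps=(I+(\tau+\veps)A)R_\veps$. If $g=\Res_\lambda f$, then $g+\lambda A_\veps[\varphi(g)]=f+\lambda(A_\veps-A)[\varphi(g)]$. By accretivity,
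$$
\|\Res^\veps_\lambda f-g\|_1\leq\lambda\|(A_\veps-A)[\varphi(g)]\|_1\to0 .
$$
Convergence of the resolvents implies convergence of the semigroups \cite[Theorem 3.1]{BrPa72}.
\end{proof}

We now define the central object of the paper. For $v>0$, let
$$
\F_v:=\Big\{f\,:\,0\leq f\leq1,\ \int_Xf\dd x\leq v\Big\}
$$
and
\begin{equation}\label{eq:T}
\T(v):=\inf\big\{\tau>0\,:\,\|R_\tau f\|_\infty\leq\tfrac12\text{ for all }f\in\F_v\big\}\in[0,\infty].
\end{equation}
The function $\T$ is nondecreasing. For $\tau'\geq\tau$, the resolvent identity reads
\begin{equation}\label{eq:resolvent}
R_{\tau'}f=R_\tau\Big[\frac{\tau}{\tau'}f+\Big(1-\frac\tau{\tau'}\Big)R_{\tau'}f\Big],
\end{equation}
and the function in brackets belongs to $\F_v$ if $f$ does. Hence the condition in \eqref{eq:T} holds for all $\tau>\T(v)$, and it fails for all $\tau<\T(v)$.

\section{Statements of main boundedness results}

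\subsection{Optimal $L^q$--$L^\infty$-smoothing}
For $q\in[1,\infty)$ and $t,M>0$, the best constant in the smoothing effect is
$$
\Sm_q(t,M):=\sup\big\{\|u(t)\|_\infty\,:\,0\leq u_0\in L^1,\ \|u_0\|_q\leq M\big\}.
$$
Under \eqref{Hm}, we compare it with
$$
\Theta_q(t,M):=\sup_{v>0}\min\Big\{Mv^{-1/q},\big(\T(v)/t\big)^{\frac1{m-1}}\Big\}.
$$

\begin{theorem}[Two-sided bounds]\label{thm:main}
Assume \eqref{Hm}. For all $q\in[1,\infty)$ and $t,M>0$,
$$
\frac14\,\Theta_q(4t,M)\leq\Sm_q(t,M)\leq\Theta_q\big((2^{1/q}-1)(m-1)t,M\big).
$$
In particular, $\Sm_q\eqsim\Theta_q$ with constants depending only on $m$ and $q$.
\end{theorem}

\begin{remark}\label{rem:Theta}
\begin{enumerate}[{\rm (a)}]
\item The last claim holds because $\Theta_q(\lambda t,M)$ lies between $\Theta_q(t,M)$ and $\lambda^{-1/(m-1)}\Theta_q(t,M)$ for every $\lambda>0$.
\item Since $\T$ is nondecreasing, for every $v>0$ we have
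\begin{equation}\label{eq:max}
\Theta_q(t,M)\leq\max\Big\{Mv^{-1/q},\big(\T(v)/t\big)^{\frac1{m-1}}\Big\}.
\end{equation}
Equality holds when the two terms agree. For instance, $\T(v)=v^{\alpha/N}$ gives $\Theta_1(t,M)=t^{-N\theta_\alpha}M^{\alpha\theta_\alpha}$. If $\T$ is the maximum of two functions, then $\Theta_q$ is the maximum of the two corresponding expressions.
\end{enumerate}
\end{remark}

\subsection{Necessary and sufficient conditions}

\begin{theorem}[Characterization of smoothing]\label{thm:char}
Assume either \eqref{Hm}, or that $A$ is symmetric and \eqref{O} holds. The following statements are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\T(v)<\infty$ for some $v>0$.
\item $\Sm_1(t,M)<\infty$ for all $t,M>0$.
\item For every $0\leq u_0\in\bigcap_{1\leq q<\infty}L^q$, there is $t>0$ such that $u(t)\in L^\infty$.
\end{enumerate}
\end{theorem}

Thus either all solutions are bounded instantly and uniformly, or some solution with very integrable data never becomes bounded. For L\'evy operators we can tell which case occurs.

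\begin{theorem}[L\'evy operators]\label{thm:Levy}
Let $A$ be a L\'evy operator on $\R^N$, $N\geq1$.
\begin{enumerate}[{\rm (a)}]
\item If $c>0$, then $\T\leq1/c$.
\item If $\G_1$ is not singular with respect to Lebesgue measure, then $\T(v)\lesssim1+v^{2/N}$. Under \eqref{Hm}, all solutions satisfy
\begin{equation}\label{eq:universal}
\|u(t)\|_\infty\lesssim t^{-\frac1{m-1}}+t^{-N\theta_2}\|u_0\|_1^{2\theta_2}\qquad\text{for all $t>0$.}
\end{equation}
\item If $c=0$ and $\G_1$ is singular, then $\T\equiv\infty$.
\end{enumerate}
Hence the statements of Theorem \ref{thm:char} hold if and only if $c>0$ or $\G_1$ is not singular.
\end{theorem}

The growth condition on $\varphi$ is optimal:

\begin{proposition}[Necessity of \eqref{O}]\label{prop:Osgood}
Let $A=I-J\ast$, where $J$ is a probability measure on $\R^N$, and suppose that \eqref{O} fails. If $u_0\notin L^\infty$, then $u(t)\notin L^\infty$ for all $t>0$.
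\end{proposition}

\begin{remark}
\begin{enumerate}[{\rm (a)}]
\item Estimate \eqref{eq:universal} implies \eqref{eq:BE} by Young's inequality, and it decays in time. It is attained up to constants, see Corollary \ref{cor:zero}.
\item Two cases are not settled here: nonsymmetric $A$ when $\varphi$ is not a power, and the classification of operators when \eqref{O} fails (which includes the linear case). When $\varphi$ is not a power, our proof gives the explicit bound \eqref{eq:explicit}, which we do not claim to be sharp.
\end{enumerate}
\end{remark}

\subsection{Absolute bounds}
Let
$$
C_1:=\Big\|\int_0^\infty\e^{-tA}1\dd t\Big\|_\infty=\sup_{\tau>0}\tau\|R_\tau1\|_\infty .
$$
For convolution operators, $C_1$ is the total mass of the Green function of $A$. The condition $C_1<\infty$ of \cite[Theorem 3.7]{BoEn23} turns out to be necessary. An elliptic counterpart for the weighted Laplacian is due to Brezis and Kamin \cite{BrKa92}.

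\begin{corollary}[Absolute bounds]\label{cor:abs}
Assume \eqref{Hm}. With constants depending only on $m$,
$$
\sup_{0\leq u_0\in L^1}\|u(t)\|_\infty\eqsim(C_1/t)^{\frac1{m-1}}\qquad\text{for all $t>0$.}
$$
\end{corollary}

\subsection{Linear implies nonlinear}
The result \cite[Theorem 3.9]{BoEn23} requires heat kernel bounds at all times, with an integrability condition. A bound at a single time is enough.

\begin{corollary}[Linear implies nonlinear]\label{cor:linear}
Assume \eqref{Hm}, and that $\|\e^{-t_0A}\|_{L^1\to L^\infty}\leq K$ for some $t_0,K>0$. Then
$$
\|u(t)\|_\infty\leq\max\bigg\{4K\|u_0\|_1,\Big(\frac{4t_0}{(m-1)t}\Big)^{\frac1{m-1}}\bigg\}\qquad\text{for all $t>0$.}
$$
\end{corollary}

\section{Proofs in the Green function setting}

\subsection{Fundamental upper and lower bounds}
Both halves of Theorem \ref{thm:main} come from \eqref{eq:dual}. For $\tau=1$, part (a) below is the fundamental upper bound of \cite{BoEn23}.

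\begin{proposition}[Fundamental bounds]\label{prop:fund}
Let $u_0\in\D$ and $t,\tau>0$.
\begin{enumerate}[{\rm (a)}]
\item Under \eqref{Hm},
$$
u(t)^m\leq\Big(\|u(t)\|_\infty^{m-1}+\frac{\tau}{(m-1)t}\Big)R_\tau u(t)\qquad\text{a.e. in $X$.}
$$
\item For every $\varphi$,
$$
\|u(t)\|_\infty\geq\|R_\tau u_0\|_\infty-\frac t\tau\,\varphi(\|u_0\|_\infty).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{lem:basic}(b), $t^{1/(m-1)}R_\tau u(t)$ is nondecreasing. Hence $\partial_tR_\tau u\geq-R_\tau u/((m-1)t)$. Insert this in \eqref{eq:dual} and use $u^m\leq\|u\|_\infty^{m-1}u$.

(b) Integrating \eqref{eq:dual} and dropping the term $R_\tau\varphi(u)\geq0$, we get
\[
R_\tau u_0\leq R_\tau u(t)+\frac1\tau\int_0^t\varphi(u(s))\dd s\leq\|u(t)\|_\infty+\frac t\tau\varphi(\|u_0\|_\infty).\qedhere
\]
\end{proof}

\subsection{Two-sided bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
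\emph{Upper bound.} Let $u_0\in\D$ with $\|u_0\|_q\leq M$, and suppose that $H:=\|u(t)\|_\infty>0$. Set $f:=u(t)/H$ and $v:=(M/H)^q$. By the decay of the $L^q$-norm, $f^q\in\F_v$. We claim that
\begin{equation}\label{eq:implicit}
(2^{1/q}-1)(m-1)\,t\,H^{m-1}\leq\T(v).
\end{equation}
We may assume $\T(v)<\infty$. Take $\tau>\T(v)$ and $\beta:=2^{-1/q}$. Young's inequality gives $f\leq q^{-1}\beta^{1-q}f^q+(1-q^{-1})\beta$. Since $R_\tau[f^q]\leq\frac12=\beta^q$, it follows that $R_\tau f\leq\beta$. Proposition \ref{prop:fund}(a) then yields
$$
H^m\leq\Big(H^{m-1}+\frac\tau{(m-1)t}\Big)2^{-1/q}H .
$$
Rearranging and letting $\tau\downarrow\T(v)$ proves \eqref{eq:implicit}. As $H=Mv^{-1/q}$, this is the upper bound.

\emph{Lower bound.} Let $v>0$ and $0<\tau<\T(v)$. There is $f\in\F_v$ with $\|R_\tau f\|_\infty>\frac12$. Choose
$$
u_0:=hf,\qquad h:=\min\Big\{Mv^{-1/q},\Big(\frac{\tau}{4t}\Big)^{\frac1{m-1}}\Big\}.
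$$
Then $\|u_0\|_q\leq M$ and $\|u_0\|_\infty\leq h$. Proposition \ref{prop:fund}(b) gives $\|u(t)\|_\infty\geq h/2-th^m/\tau\geq h/4$. Take the supremum over $\tau$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Under \eqref{Hm}, (i)$\Rightarrow$(ii) follows from Theorem \ref{thm:main} and \eqref{eq:max}. Under \eqref{O}, it is proved in Section \ref{sec:general}. The implication (ii)$\Rightarrow$(iii) is trivial.

Suppose that (i) fails, and set $\tau_n:=1+4\varphi(n)$. For each $n\geq1$ there is $f_n\in\F_{2^{-n}}$ with $\|R_{\tau_n}f_n\|_\infty>\frac12$. Since $\|nf_n\|_q\leq n2^{-n/q}$, the function $u_0:=\sum_nnf_n$ belongs to $L^q$ for all finite $q$. We compare $u$ with the solution starting from $nf_n$. By Proposition \ref{prop:fund}(b),
$$
\|u(t)\|_\infty\geq\frac n2-\frac{t\varphi(n)}{\tau_n}\geq\frac n4\qquad\text{for all $n\geq t$.}
$$
So (iii) fails.
\end{proof}

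\subsection{L\'evy operators}\label{sec:ProofLevy}

\begin{proof}[Proof of Theorem \ref{thm:Levy}]
(a) This follows from $R_\tau1=(1+c\tau)^{-1}$.

(b) We have $\G_1\geq g\dd x$ for some $0\neq g\in\D$. The function $g\ast g$ is continuous and not identically zero. Hence
$$
\G_1\ast\G_1=\delta b+(1-\delta)\nu,
$$
where $\delta\in(0,1)$, $b$ is the uniform probability density on some cube, and $\nu\geq0$ has mass at most $1$. The function $\hat b$ is a product of one-dimensional sinc functions times a phase, and Fourier inversion gives $\|b^{\ast k}\|_\infty\leq Ck^{-N/2}$ for $k\geq1$. For $f\in\F_v$,
$$
R_1^{2n}f=\sum_{k=0}^n\binom nk\delta^k(1-\delta)^{n-k}\,b^{\ast k}\ast\nu^{\ast(n-k)}\ast f .
$$
Each convolution on the right is at most $1$, and it is at most $Cvk^{-N/2}$ if $k\geq1$. By Chebyshev's inequality, the indices $k<\delta n/2$ have total weight at most $4/(\delta n)$. Therefore
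$$
\|R_1^{2n}f\|_\infty\leq\frac4{\delta n}+Cv\Big(\frac{\delta n}2\Big)^{-N/2}\leq\frac14
$$
for some integer $1\leq n\lesssim1+v^{2/N}$. The bound $\frac14$ then holds for $R_1^if$ for all $i\geq2n$. Iterating \eqref{eq:resolvent}, we obtain
$$
R_\tau=\sum_{i\geq1}\tau^{-1}(1-\tau^{-1})^{i-1}R_1^i\qquad\text{for $\tau\geq1$.}
$$
Thus $\|R_\tau f\|_\infty\leq2n/\tau+\frac14$, and $\T(v)\leq8n$. Estimate \eqref{eq:universal} follows from Theorem \ref{thm:main} and Remark \ref{rem:Theta}(b).

(c) By \eqref{eq:Green}, the probability measures $\G_\tau$ all have the same null sets, so they are all singular. Fix $\tau,v>0$. There is a compact set $Z$ with $|Z|=0$ and $\G_\tau(Z)>\frac12$. The $\delta$-neighbourhood $E$ of $-Z$ satisfies $|E|\leq v$ if $\delta$ is small. For $|x|<\delta$,
$$
R_\tau\one_E(x)=\int\one_E(x-y)\dd\G_\tau(y)\geq\G_\tau(Z)>\tfrac12 .
$$
As $\tau$ was arbitrary, $\T(v)=\infty$.
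\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Osgood}]
For bounded data, \eqref{GPME} is an ODE in $L^1\cap L^\infty$, and $\partial_tu\geq-\varphi(u)$. Hence $u(x,t)\geq\eta(t;u_0(x))$, where $\eta'=-\varphi(\eta)$ and $\eta(0;h)=h$. This extends to unbounded data by truncation. If \eqref{O} fails, then $\eta(t;h)\to\infty$ as $h\to\infty$, for each fixed $t$.
\end{proof}

\subsection{Absolute bounds, and linear implies nonlinear}

\begin{proof}[Proof of Corollary \ref{cor:abs}]
Let $\T_\infty:=\sup_v\T(v)$. Since $\sup_M\Theta_1(t,M)=(\T_\infty/t)^{1/(m-1)}$, it suffices to show that $C_1\leq\T_\infty\leq2C_1$. The second inequality follows from $R_\tau1\leq C_1/\tau$. If $\tau>\T_\infty$, then $R_\tau1\leq\frac12$. For $\tau'\geq\tau$, \eqref{eq:resolvent} gives $\|R_{\tau'}1\|_\infty\leq\frac12(\tau/\tau'+\|R_{\tau'}1\|_\infty)$, that is, $\tau'\|R_{\tau'}1\|_\infty\leq\tau$. Letting $\tau'\to\infty$, we get $C_1\leq\tau$.
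\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
For $f\in\F_v$, split $R_\tau f=\tau^{-1}\int_0^\infty\e^{-s/\tau}\e^{-sA}f\dd s$ at $s=t_0$. This gives $R_\tau f\leq t_0/\tau+Kv$, so $\T(1/(4K))\leq4t_0$. Now apply Theorem \ref{thm:main} and \eqref{eq:max}.
\end{proof}

\section{Boundedness results for general nonlinearities}\label{sec:general}

We prove (i)$\Rightarrow$(ii) in Theorem \ref{thm:char} when $A$ is symmetric and \eqref{O} holds. The aim is to show that $\|\varphi(u)\|_\infty$ drops from $L$ to $L/2$ within a time that is summable over dyadic $L$. This is not hard if $\varphi(u)$ exceeds $L/4$ only on a \emph{fixed} set of small measure (Lemma \ref{lem:back}). The mass bound makes the superlevel set small at each time, but the set may move. The main point is to estimate the region that it sweeps.

\subsection{Reduction to bounded operators}
Fix $M>0$, and $v_0,\tau>0$ with $\T(v_0)<\tau$. Let $0<\veps\leq\tau/2$, $B:=A_\veps$, and $R:=(I+\tau B)^{-1}$. No estimate below depends on $\veps$. By \eqref{eq:Yosida},
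\begin{equation}\label{eq:twothirds}
R\one_F\leq\tfrac23\qquad\text{whenever $|F|\leq v_0$.}
\end{equation}
Since $X$ is Polish, $R_\veps$ is given by a sub-Markovian kernel $k(x,\mathrm{d}x')$, and the measure $k(x,\mathrm{d}x')\dd x$ is symmetric. So $B$ is bounded, self-adjoint and nonnegative in $L^2$, with form
\begin{equation}\label{eq:form}
\begin{split}
\Q[f,g]:=\int gBf={}&\frac1{2\veps}\iint\big(f(x)-f(x')\big)\big(g(x)-g(x')\big)\,k(x,\mathrm{d}x')\dd x\\
&+\frac1\veps\int\big(1-k(x,X)\big)fg\dd x .
\end{split}
\end{equation}
We write $\Q[f]:=\Q[f,f]$. Suppose that $f\in\D$ vanishes outside a set $F$ with $|F|\leq v_0$. The Schur test and \eqref{eq:twothirds} give $\int fRf\leq\frac23\|f\|_2^2$, while $I-R\leq\tau B$ by the spectral theorem. We obtain the Faber--Krahn inequality
\begin{equation}\label{eq:FK}
\|f\|_2^2\leq3\tau\,\Q[f].
\end{equation}

In this section, $u$ solves \eqref{GPME} with $B$ in place of $A$, with $u_0\in\D$ and $\|u_0\|_1\leq M$. We put $w:=\varphi(u)$. The equation $\partial_tu=-Bw$ is an ODE in $L^1\cap L^\infty$. We fix a version of $u$ such that, for a.e. $x$, $u(x,\cdot)$ is $C^1$ and the equation holds for all $t$. For such $x$, and bounded measurable $z$, the positivity of $k$ gives
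\begin{equation}\label{eq:contact}
z\geq w(\cdot,s)\ \text{ and }\ z(x)=w(x,s)\qquad\Longrightarrow\qquad\partial_tu(x,s)\leq-Bz(x).
\end{equation}
Note that $\max_{t\in[a,b]}u(\cdot,t)\leq u(a)+\int_a^b|\partial_tu|\dd t$, so that maxima in time belong to $\D$.

\begin{lemma}[Energy and entropy]\label{lem:energy}
Assume $w(0)\leq L$, and let
$$
\mathcal{I}(t):=\Q\big[w(t),\log(1+w(t))\big].
$$
Then
$$
0\leq\mathcal{I}(t)\leq\Q[w(t)]\leq\frac{ML}t\qquad\text{and}\qquad\int_0^\infty\mathcal{I}(t)\dd t\leq M\log(1+L).
$$
\end{lemma}

\begin{proof}
The first two inequalities follow from \eqref{eq:form}, because $\log(1+\cdot)$ is nondecreasing and $1$-Lipschitz. For $\gamma(s)=s$ and $\gamma(s)=\log(1+s)$, we have
$$
\frac{\mathrm{d}}{\mathrm{d}t}\int_X\int_0^{u}\gamma(\varphi(r))\dd r\dd x=-\Q[w,\gamma(w)].
$$
Hence $\int_0^\infty\Q[w,\gamma(w)]\dd t\leq M\gamma(L)$. Finally, $w$ is Lipschitz in time with values in $L^2$, and $\frac{\mathrm{d}}{\mathrm{d}t}\Q[w]=-2\int\partial_tw\,\partial_tu\leq0$ a.e. Therefore $t\,\Q[w(t)]\leq ML$.
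\end{proof}

\subsection{Maximal functions in time}

\begin{lemma}[Forward maximum]\label{lem:forward}
Let $0\leq a<b$, $Y:=\max_{t\in[a,b]}u(\cdot,t)$, and $y:=\varphi(Y)$. Then:
\begin{enumerate}[{\rm (a)}]
\item $\Q[y]\leq\Q[w(a)]$.
\item $\displaystyle\int_X\int_{u(x,a)}^{Y(x)}\Big(1-\frac{1+w(x,a)}{1+\varphi(r)}\Big)\dd r\dd x\leq(b-a)\,\mathcal{I}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[a,b]$, let $Y_s:=\max_{t\in[a,s]}u(\cdot,t)$ and $y_s:=\varphi(Y_s)$. The map $s\mapsto Y_s(x)$ is Lipschitz.

Suppose that $y_s(x)>w(x,a)$. The maximum $Y_s(x)$ is then attained at some $s'\in(a,s]$, where $\partial_tu(x,s')\geq0$. By \eqref{eq:contact},
\begin{equation}\label{eq:sub1}
By_s(x)\leq0 .
\end{equation}
If in addition $s<b$ and $\partial_sY_s(x)$ exists, then
\begin{equation}\label{eq:sub2}
\partial_sY_s(x)\leq-By_s(x).
\end{equation}
Indeed, if $Y_s(x)>u(x,s)$, the derivative vanishes and we use \eqref{eq:sub1}. If $Y_s(x)=u(x,s)$, the derivative equals $\partial_tu(x,s)$ and we use \eqref{eq:contact}.

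(a) By \eqref{eq:sub1} with $s=b$, we have $\Q[y,y-w(a)]\leq0$. The Cauchy--Schwarz inequality gives the claim.

(b) Put $P:=1+y_s$, $P_0:=1+w(a)$, and $g_s:=1-P_0/P\in\D$. The function $g_s$ vanishes where $y_s=w(a)$. Multiply \eqref{eq:sub2} by $g_s$ and integrate in $s$ and $x$. This shows that the left-hand side of (b) is at most $-\int_a^b\Q[y_s,g_s]\dd s$. Let primes denote values at $x'$. Picone's inequality reads
\begin{align*}
-(P-P')(g_s-g_s')&=P_0+P_0'-P_0\frac{P'}P-P_0'\frac P{P'}\\
&\leq\big(\sqrt{P_0}-\sqrt{P_0'}\big)^2\leq(P_0-P_0')(\log P_0-\log P_0').
\end{align*}
Moreover, $-y_sg_s\leq0\leq w(a)\log(1+w(a))$. By \eqref{eq:form}, $-\Q[y_s,g_s]\leq\mathcal{I}(a)$.
\end{proof}

\begin{lemma}[Backward maximum]\label{lem:back}
Let $b-a=T>0$ and $\ell\geq0$. Assume that $u\leq h$ on $X\times[a,b]$, and that $w\leq\ell$ on $(X\setminus F)\times[a,b]$ for some set $F$ with $|F|\leq v_0$. Then
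$$
w(b)\leq\ell+\frac{3\tau h}T .
$$
\end{lemma}

\begin{proof}
Let $Z_t:=\max_{s\in[t,b]}u(\cdot,s)$ and $z_t:=\varphi(Z_t)$. We claim that $\partial_tZ_t\leq-Bz_t$ at every $t\in(a,b)$ where the derivative exists. If $Z_t(x)=u(x,t)$, the derivative equals $\partial_tu(x,t)$ and \eqref{eq:contact} applies. Otherwise the derivative is zero, and the maximum is attained at some $s'\in(t,b]$. Then \eqref{eq:contact} gives $-Bz_t(x)\geq\partial_tu(x,s')\geq0$.

Consequently, $W:=\int_a^bz_t\dd t\in\D$ satisfies $BW\leq Z_a-Z_b\leq h$. Hence $W=R[W+\tau BW]\leq RW+\tau h$. Since $W\leq T\ell+(\|W\|_\infty-T\ell)^+\one_F$, \eqref{eq:twothirds} yields
$$
\|W\|_\infty\leq T\ell+\tfrac23(\|W\|_\infty-T\ell)^++\tau h .
$$
Thus $\|W\|_\infty\leq T\ell+3\tau h$. It remains to note that $W\geq Tw(b)$.
\end{proof}

\subsection{Halving the height}
By \eqref{O}, $\varphi$ is unbounded. So $h(L):=\max\{r\,:\,\varphi(r)\leq L\}$ is finite, and $w\leq L$ is equivalent to $u\leq h(L)$.

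\begin{proposition}\label{prop:halving}
There is $L_0$, depending only on $M,v_0,\tau,\varphi$, with the following property. If $L\geq L_0$ and $w(0)\leq L$, then
$$
w(3T)\leq\frac L2,\qquad\text{where}\qquad T:=L^{-1/2}+\frac{12\tau h(L)}L .
$$
\end{proposition}

\begin{proof}
Put $r_1:=2M/v_0$. Choose $r_2>r_1$ with $1+\varphi(r_2)\geq2(1+\varphi(r_1))$, and put $r_3:=r_2+8/v_0$. We require $L_0\geq8\varphi(r_3)$.

\smallskip
\noindent\emph{Step 1. Short time intervals.} Suppose that $T\leq a<b$ and $(b-a)\mathcal{I}(a)\leq2$, and let $Y,y$ be as in Lemma \ref{lem:forward}. The integrand in Lemma \ref{lem:forward}(b) is nonnegative. On the set $\{u(a)\leq r_1,\ Y>r_3\}$, it is at least $\frac12$ for $r\in[r_2,r_3]$, so the inner integral is at least $4/v_0$. Hence this set has measure at most $v_0/2$. Also $|\{u(a)>r_1\}|\leq M/r_1=v_0/2$. Therefore $|\{Y>r_3\}|\leq v_0$.

We can thus apply \eqref{eq:FK} to $f:=(y-\varphi(r_3))^+$. By \eqref{eq:form} and Lemmas \ref{lem:forward}(a) and \ref{lem:energy},
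$$
\Q[f]\leq\Q[y]\leq\Q[w(a)]\leq ML/T .
$$
Since $f\geq L/8$ where $y>L/4$, and $T\geq L^{-1/2}$, we get
\begin{equation}\label{eq:window}
\Big|\Big\{\max_{t\in[a,b]}w(\cdot,t)>\frac L4\Big\}\Big|\leq\frac{64}{L^2}\cdot3\tau\cdot\frac{ML}T\leq192\,\tau ML^{-1/2}.
\end{equation}

\smallskip
\noindent\emph{Step 2. Covering.} For a dyadic subinterval $U$ of $[2T,3T]$, let $U^-\subset[T,3T]$ be the adjacent interval of the same length on its left. Call $U$ \emph{good} if $\int_{U^-}\mathcal{I}\dd t\leq1$, and \emph{bad} otherwise. If $U$ is good, some $a\in U^-$ satisfies $\mathcal{I}(a)\leq1/|U|$. Step 1 then applies with $b$ the right endpoint of $U$, and $U\subset[a,b]$.

By Lemma \ref{lem:energy}, each generation contains at most $M\log(1+L)$ bad intervals. The same lemma gives $\mathcal{I}\leq ML/T$ on $[T,3T]$, so all intervals of length $2^{-j}T$ with $2^j\geq ML$ are good. Hence the maximal good intervals cover $[2T,3T]$. Each of them is either $[2T,3T]$ itself or a child of a bad interval. Their number is therefore at most
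$$
n(L):=1+2M\log(1+L)\big(1+\log_2(1+ML)\big).
$$
By \eqref{eq:window}, the set $F:=\{\max_{t\in[2T,3T]}w(\cdot,t)>L/4\}$ satisfies
$$
|F|\leq192\,\tau M\,n(L)L^{-1/2}.
$$
This is at most $v_0$ for all $L\geq L_0$, if $L_0$ is large enough.

\smallskip
\noindent\emph{Step 3. Conclusion.} Lemma \ref{lem:back} on $[2T,3T]$, with $\ell=L/4$, gives $w(3T)\leq L/4+3\tau h(L)/T\leq L/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}, \textup{(i)}$\Rightarrow$\textup{(ii)} under \eqref{O}]
Let $h_i:=h(2^i)$ for $i\geq0$. We have $(h_i-h_{i-1})2^{-i}\leq\int_{h_{i-1}}^{h_i}\mathrm{d}r/\varphi(r)$. By \eqref{O} and summation by parts, $\sum_ih_i2^{-i}<\infty$. Hence
$$
t_j:=3\sum_{i>j}\big(2^{-i/2}+12\tau h_i2^{-i}\big)\to0\qquad\text{as $j\to\infty$.}
$$
Let $2^j\geq L_0$. Since $u_0$ is bounded, $w(0)\leq2^n$ for some $n>j$. We apply Proposition \ref{prop:halving} successively with $L=2^n,\ldots,2^{j+1}$, recalling that the $L^1$- and $L^\infty$-norms do not increase. This gives
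\begin{equation}\label{eq:explicit}
\|u(t)\|_\infty\leq h_j\qquad\text{for all $t\geq t_j$.}
\end{equation}
The bound depends neither on $\veps$ nor on $\|u_0\|_\infty$. By Lemma \ref{lem:basic}(c) and truncation of the data, it holds for the operator $A$ and all $u_0\geq0$ with $\|u_0\|_1\leq M$.
\end{proof}

\section{Smoothing effects VS functional inequalities}

Inequalities of Sobolev, Nash, Poincar\'e or Faber--Krahn type remain true, with other constants, when the quadratic form is replaced by a comparable one. The nonlinear smoothing effect does not share this stability. Our example uses Riesz products, the classical source of measures whose convolution powers are all singular.

\begin{theorem}[Instability of smoothing]\label{thm:forms}
Let $N\geq1$ and $\veps\in(0,1)$. There are symmetric probability measures $J_1,J_2$ on $\R^N$ such that the operators $A_i:=I-J_i\ast$ satisfy
$$
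(1-\veps)\int fA_1f\leq\int fA_2f\leq(1+\veps)\int fA_1f\qquad\text{for all $f\in L^2$,}
$$
and such that, for every $\varphi$ satisfying \eqref{O}:
\begin{enumerate}[{\rm (a)}]
\item For $A_1$, all solutions are bounded for all $t>0$.
\item For $A_2$, some solution with $u_0\in\bigcap_{1\leq q<\infty}L^q$ is unbounded for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J_1$ be an even Schwartz probability density with $\hat J_1$ supported in $B_{1/2}$. A normalized square of a real, even, band-limited Schwartz function will do. For $\beta\in(0,1)$, let $\rho_\beta$ be the Riesz product $\prod_{k\geq1}(1+\beta\cos4^ks)$ on $\R/2\pi\mathbb{Z}$. It is an even probability measure. Its Fourier coefficient at $n=\sum_k\epsilon_k4^k$, with $\epsilon_k\in\{-1,0,1\}$, is $(\beta/2)^{\sum_k|\epsilon_k|}$, and all other coefficients vanish. In particular, $\rho_\beta^{\ast n}=\rho_{2(\beta/2)^n}$. Every $\rho_\beta$ is singular, because the coefficients of the product are not square summable \cite[Chapter V, \S7]{Zyg59}.

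Regard $\rho_\veps$ as the periodic measure $\sum_n\hat\rho_\veps(n)\e^{\mathrm{i}nx_1}$ on $\R^N$, and let $J_2:=J_1\rho_\veps\geq0$. Then
$$
\hat J_2(\xi)=\sum_{n\in\mathbb{Z}}\hat\rho_\veps(n)\,\hat J_1(\xi-ne_1),
$$
and at most one term is nonzero at each $\xi$. On $B_{1/2}$ we have $\hat J_2=\hat J_1$, so $J_2$ has mass $1$. Outside $B_{1/2}$ we have $\hat J_1=0$ and $|\hat J_2|\leq\veps/2$. Hence $|\hat J_2-\hat J_1|\leq\veps(1-\hat J_1)$ everywhere. Plancherel's theorem gives the comparison of the forms.

The Green function of $I+A_i$ is $\sum_{n\geq0}2^{-n-1}J_i^{\ast n}$. It is not singular for $i=1$. Since $\hat J_2(ne_1)=\hat\rho_\veps(n)$, the homomorphism $x\mapsto x_1\bmod2\pi$ maps $J_2$ to $\rho_\veps$. It therefore maps $J_2^{\ast n}$ to the singular measure $\rho_\veps^{\ast n}$. Preimages of null sets are null, so every $J_2^{\ast n}$ is singular. Theorems \ref{thm:char} and \ref{thm:Levy} complete the proof.
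\end{proof}

\section{Various examples}\label{sec:examples}

We assume \eqref{Hm} in this section.

\subsection{On the assumptions of Bonforte and Endal}
Suppose that $A$ has a Green function $\G$ with $\int_{B_r}\G\leq K_1r^\alpha$, and $\G\leq K_2r^{\alpha-N}$ outside $B_r$. This is assumption $(\mathrm{G}_1)$ of \cite{BoEn23}. For $f\in\F_v$,
$$
\tau R_\tau f\leq\G\ast f\leq K_1r^\alpha+K_2r^{\alpha-N}v .
$$
The choice $r=v^{1/N}$ gives $\T(v)\lesssim v^{\alpha/N}$. In the same way, their assumption $(\mathrm{G}_1')$ gives $\T(v)\lesssim v^{\alpha/N}+v$, and their two-exponent condition gives $\T(v)\lesssim v^{\alpha/N}+v^{2/N}$. Theorem \ref{thm:main} therefore recovers \cite[Theorems 3.1 and 3.3]{BoEn23}, up to the values of the constants. Their assumption $(\mathrm{G}_2)$ is the case $C_1<\infty$ of Corollary \ref{cor:abs}, and $(\mathrm{G}_3)$ is a special case of Theorem \ref{thm:Levy}(b).

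More generally, Theorem \ref{thm:Levy}(b) applies whenever the L\'evy measure $\mu$ is not singular. Indeed, if $\mu\geq g\dd z$ with $0\neq g\in\D$, then $\HH_t$ dominates $t\e^{-t\|g\|_1}g\ast\nu_t$ for some probability measure $\nu_t$.

\subsection{Explicit optimal rates}
For $A$ as in \eqref{eq:Levy} with $[a_{ij}]=aI$, let $\sigma$ be its Fourier symbol. Following Pruitt \cite{Pru81}, set
$$
\hh(r):=c+\frac a{r^2}+\int\min\Big\{1,\frac{|z|^2}{r^2}\Big\}\dd\mu(z).
$$
For all $\lambda,r>0$, we have
\begin{equation}\label{eq:doubling}
\hh(\lambda r)\geq\min\{1,\lambda^{-2}\}\,\hh(r).
\end{equation}

\begin{theorem}[Almost isotropic operators]\label{thm:iso}
Let $A\neq0$ be as above.
\begin{enumerate}[{\rm (a)}]
\item $\T(r^N)\gtrsim1/\hh(r)$ for all $r>0$.
\item Assume that $\Lambda^{-1}j(|z|)\dd z\leq\mathrm{d}\mu\leq\Lambda j(|z|)\dd z$ with $j$ nonincreasing. Then $\sigma(\xi)\eqsim\hh(1/|\xi|)$ and $\T(r^N)\eqsim1/\hh(r)$. Moreover, $\Sm_1(t,M)\eqsim H$, where $H$ is the unique solution of
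$$
t\,H^{m-1}\,\hh\big((M/H)^{1/N}\big)=1 .
$$
\end{enumerate}
The constants depend only on $N$, $\Lambda$ and $m$.
\end{theorem}

\begin{proof}
(a) Fix $\chi\in C_{\mathrm{c}}^\infty((-\frac12,\frac12)^N)$ with $0\leq\chi\leq1=\chi(0)$, and let $f:=\chi(\cdot/r)\in\F_{r^N}$. By the symmetry of $\mu$ and Taylor's formula, $\|Af\|_\infty\leq C\hh(r)$. Since $R_\tau f=f-\tau R_\tau Af$, we have $\|R_\tau f\|_\infty>\frac12$ whenever $2C\tau\hh(r)<1$.

(b) The means over $z\in B_\rho$ of $1-\cos(\xi\cdot z)$ and of $\min\{1,|\xi|^2|z|^2\}$ are both comparable to $\min\{1,\rho^2|\xi|^2\}$. As $j(|z|)$ is a superposition of indicators of centred balls, we obtain $\sigma(\xi)\eqsim\hh(1/|\xi|)$; compare \cite{BGR14}. The same holds for the symbol $\sigma_0$ of the operator $A_0$ obtained by replacing $\mu$ with $\Lambda^{-1}j(|z|)\dd z$.

Let $p_t$ be the heat kernel of $A_0$, including the factor $\e^{-ct}$. It is the sum of a multiple of $\delta_0$ and a radially nonincreasing density \cite{Wat83}. The heat kernel of $A$ is the convolution of $p_t$ with a probability measure. So for $f\in\F_{|B_r|}$, the bathtub principle gives
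$$
\|\e^{-tA}f\|_\infty\leq p_t(B_r)\leq\e\int\e^{-|x|^2/r^2}\dd p_t(x)=\e\int\e^{-t\sigma_0(\eta/r)}\dd\gamma(\eta),
$$
where $\gamma$ is the Gaussian measure with $\hat\gamma(x)=\e^{-|x|^2}$. Integrating in time and using \eqref{eq:doubling}, we find
$$
\|R_\tau f\|_\infty\leq\e\int\frac{\mathrm{d}\gamma(\eta)}{1+C^{-1}\tau\hh(r)\min\{1,|\eta|^2\}} .
$$
By dominated convergence, the right-hand side is at most $\frac12$ once $\tau\hh(r)$ exceeds a constant. Together with (a) and \eqref{eq:doubling}, this shows that $\T(r^N)\eqsim1/\hh(r)$. The last claim follows from Theorem \ref{thm:main} and Remark \ref{rem:Theta}.
\end{proof}

\subsection{Operators of order zero}

\begin{corollary}\label{cor:zero}
Let $A=I-J\ast$, where $J$ is a symmetric probability measure. Smoothing holds if and only if some convolution power of $J$ is not singular. If this is the case and $J$ has a finite second moment, then
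$$
\Sm_1(t,M)\eqsim t^{-\frac1{m-1}}+t^{-N\theta_2}M^{2\theta_2}\qquad\text{for all $t,M>0$.}
$$
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:Levy}, since $\G_1=\sum_{n\geq0}2^{-n-1}J^{\ast n}$. For the second, note that $\hh(r)\lesssim\min\{1,r^{-2}\}$. Theorems \ref{thm:Levy}(b) and \ref{thm:iso}(a) then give $\T(v)\eqsim1+v^{2/N}$.
\end{proof}

In particular, every $J\in L^1$ regularizes. So does the uniform measure on a sphere when $N\geq2$, because $J\ast J$ is absolutely continuous. The discrete Laplacian, acting in $L^1(\R^N)$, does not.

\subsection{Geometric stable operators}
Let $A=\log(I+(-\Delta)^{\alpha/2})$ with $\alpha\in(0,2]$. For $\alpha<2$ this is the operator left uncovered in \cite[Section 7.5]{BoEn23}. It is subordinate to the Laplacian, so its L\'evy density is radially nonincreasing. Theorem \ref{thm:iso} gives $\T(v)\eqsim1/\log(1+v^{-\alpha/N})$, and hence
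$$
\Sm_1(t,1)\eqsim
\begin{cases}
\big(t\log(1/t)\big)^{-\frac1{m-1}}\qquad&\text{if $0<t\leq\frac12$,}\\
t^{-N\theta_\alpha}&\text{if $t>\frac12$.}
\end{cases}
$$
Other masses follow from the scaling $\Sm_1(t,M)=M\,\Sm_1(M^{m-1}t,1)$. By contrast, the linear equation with $\alpha=2$ maps $L^1$ into $L^\infty$ only for $t>N/2$, see \cite{DPLQR26}.

\end{document}
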